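\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\Cph}{C_{\mathrm{ph}}}

\begin{document}

\title[The $\sigma$-bounded chain condition in free Banach lattices]
{A short proof of the $\sigma$-bounded chain condition for free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 54A25}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'iguez Abell\'an used Ramsey's theorem for triples to prove that the free Banach lattice over any Banach space satisfies the $\sigma$-bounded chain condition. We prove their theorem, in its most general form, in half a page and with no appeal to a partition theorem. Compactness attaches a finite cover to each function. When two functions are disjoint, one member of a cover can be discarded, so we can induct on the size of the cover.
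\end{abstract}

\maketitle

\section{Introduction}

For a vector lattice $Z$, let $Z^+=\{f\in Z: f\ge0,\ f\neq0\}$. The lattice satisfies the \emph{$\sigma$-bounded chain condition} if $Z^+=\bigcup_{n\ge2}\mathcal F_n$, where every $n$-element subset of $\mathcal F_n$ contains distinct $f,g$ with $f\wedge g\ne0$.

Throughout, $E$ is a real Banach space and $\FBL[E]$ is the free Banach lattice it generates. We let $K\subseteq E^*$ be a weak$^*$-compact absolutely convex set with the weak$^*$ topology, for example $K=B_{E^*}$. The positively homogeneous functions in $C(K)$ form a sublattice $\Cph(K)$. Functions $f,g\in C(K)$ are \emph{disjoint} if $fg=0$.

\begin{theorem}[Avil\'es, Plebanek, Rodr\'iguez Abell\'an \cite{APR}]\label{main}
For all $E$ and $K$, the lattices $\FBL[E]$ and $\Cph(K)$ satisfy the $\sigma$-bounded chain condition.
\end{theorem}

\subsection*{Previous work}
De Pagter and Wickstead \cite{dPW} proved the countable chain condition (ccc) for $\FBL[\ell_1(\Gamma)]$. The only proof of Theorem~\ref{main} that I know in the literature is the original one, which rests on Ramsey's theorem for triples. The survey \cite{GHT} and the November 2026 preprint \cite{PT} both quote the result from \cite{APR}. One cannot reduce the theorem to the free vector lattice by order density, because order density fails for every infinite-dimensional $E$ \cite{AD}.

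There is a closely related Ramsey argument in topological algebra. It goes back to Tkachenko's theorem that $\sigma$-compact groups are ccc \cite{Tk} and to Uspenskii's extensions of that theorem \cite{Us}; see also \cite{FG}. Adapted to our setting, it needs only Ramsey's theorem for pairs. This is the simplest route to Theorem~\ref{main} that I can assemble from earlier work. Section~\ref{comparison} compares the new proof with both arguments.

\subsection*{What is new}
The contribution is the proof, specifically the classes $X_m(A)$ and the reduction from $m$ to $m-1$ in Step~2 below. These replace all the Ramsey theory and give the following explicit form of \cite[Theorem~2.3]{APR}.

\begin{theorem}\label{count}
The set $X=\{f\in C(K): f|_{\frac13K}\neq0\}$ is a union of sets $X_1,X_2,\dots$ such that every pairwise disjoint family in $X_m$ has at most $(m+1)!$ members.
\end{theorem}

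Two ideas are borrowed. Evaluating at a point $a+b-y$ with $a,b,y\in\frac13K$ comes from \cite{APR}; in groups, the expression $ay^{-1}b$ and the use of finite covers go back to \cite{Tk,Us}. The recursion in Step~3 is modelled on the classical factorial bound for triangle Ramsey numbers \cite{GG}. No result of these papers is used.

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Put $L=\frac13K$, so that $a+x-y\in K$ for all $a,x,y\in L$. For $A\subseteq L$ and $m\ge0$, let $X_m(A)$ be the set of $f\in X$ for which there are a point $a\in A$ and a cover $A=P_1\cup\dots\cup P_m$ by arbitrary, possibly empty, sets such that
\[
f(a+x-y)\neq0\quad\text{whenever $x$ and $y$ lie in the same $P_i$.}
\]
Call $a,(P_i)$ a \emph{witness} for $f$. We show that the sets $X_m=X_m(L)$ work.

\smallskip
\emph{Step 1. Every $f\in X$ lies in some $X_m(L)$.}

Choose $a\in L$ with $f(a)\ne0$. The continuous function $(x,y)\mapsto f(a+x-y)$ on $L\times L$ has no zero on the diagonal. So each point of $L$ has an open neighbourhood $P$ in $L$ such that this function has no zero on $P\times P$. Finitely many such $P$ cover the compact set $L$.

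\smallskip
\emph{Step 2. If $f\in X_m(A)$ has witness $a,(P_i)$, and $g\in X_m(A)$ is disjoint from $f$, then $g\in X_{m-1}(P_i)$ for some $i$.}

Let $b,(Q_j)$ be a witness for $g$. Choose $i$ and $j$ with $b\in P_i$ and $a\in Q_j$. Then $P_i\cap Q_j=\emptyset$, because for $y\in P_i\cap Q_j$ both $f$ and $g$ would be nonzero at the point
\[
a+b-y=b+a-y.
\]
So the $m-1$ sets $P_i\cap Q_k$, $k\ne j$, cover $P_i$. Together with $b$, they witness $g\in X_{m-1}(P_i)$.

\smallskip
\emph{Step 3. For every $A\subseteq L$, a pairwise disjoint family in $X_m(A)$ has at most $(m+1)!$ members.}

We use induction on $m$. The set $X_0(A)$ is empty. For $m\ge1$, fix one member $f$ of the family and a witness $a,(P_i)$ for it. By Step~2, the other members lie in the $m$ sets $X_{m-1}(P_i)$. Hence there are at most $1+m\cdot m!\le(m+1)!$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be any vector sublattice of $\Cph(K)$. Homogeneity gives $Z^+\subseteq X$, and for $f,g\in Z^+$ we have $f\wedge g=0$ exactly when $fg=0$. Put $\mathcal F_n=Z^+\cap X_m$ if $n=(m+1)!+1$ with $m\ge1$, and $\mathcal F_n=\emptyset$ for all other $n$. By Theorem~\ref{count}, $Z$ satisfies the $\sigma$-bounded chain condition.

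It remains to recall, as in \cite{APR}, that $\FBL[E]$ is such a lattice $Z$. By its construction in \cite{ART}, it is the closed sublattice generated by the evaluations $x^*\mapsto x^*(x)$, $x\in E$, in the lattice of positively homogeneous $f\colon E^*\to\mathbb R$ with finite norm
\[
\|f\|=\sup\Big\{\sum_{k=1}^n|f(x_k^*)| : n\in\mathbb N,\ x_k^*\in E^*,\ \sup_{x\in B_E}\sum_{k=1}^n|x_k^*(x)|\le1\Big\}.
\]
Taking $n=1$ shows that this norm dominates the supremum norm on $B_{E^*}$. So restriction to $B_{E^*}$ is a lattice homomorphism from $\FBL[E]$ into $\Cph(B_{E^*})$, and it is injective by homogeneity.
\end{proof}

\section{Comparison with the earlier arguments}\label{comparison}

The proof in \cite{APR} sorts functions by the parameters of a basic weak$^*$ neighbourhood and discretizes the coordinates. In our terms, this gives each function a cover of $L$ by $m$ cells. The proof then colours ordered pairs of functions and derives a colouring of triples with $m^2$ colours. Ramsey's theorem supplies a homogeneous set of five indices. The middle three give a point at which two of the functions are shown to be nonzero. The resulting bound is a Ramsey number for $3$-uniform hypergraphs.

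The argument adapted from topological groups starts with Step~1. Given functions $f_1,\dots,f_N\in X_m(L)$ with points $a_1,\dots,a_N$, it colours each pair $r<s$ by two indices: that of a cell of $f_r$ containing $a_s$, and that of a cell of $f_s$ containing $a_r$. For large $N$, Ramsey's theorem gives a monochromatic triangle $r<s<t$, and one checks that $f_r$ and $f_t$ are nonzero at $a_r-a_s+a_t$. A self-contained version therefore needs the colouring, an inductive proof of the multicolour triangle theorem, and the passage back to functions. The classical estimate \cite{GG} gives a bound of about $e\,(m^2)!$.

Steps 2 and 3 replace these three stages, and are about as long as the usual proof of the triangle theorem alone. They compare only two functions at a time, do not order or colour the family, and give the bound $(m+1)!$ for the same $m$.

\section{Two remarks}

Neither remark is needed for the proof.

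\begin{remark}[Knaster's condition]
In \cite{APR}, Knaster's condition is deduced from Theorem~\ref{main} by the Dushnik--Miller partition theorem. Step~2 gives it directly. Let $\mathcal F\subseteq X$ be uncountable. By Step~1 there is a least $m$ such that $\mathcal H=\mathcal F\cap X_m(A)$ is uncountable for some $A\subseteq L$. By Step~2 and the minimality of $m$, each member of $\mathcal H$ is disjoint from only countably many members of $\mathcal H$. So a maximal subfamily of $\mathcal H$ containing no disjoint pair is uncountable.
\end{remark}

\begin{remark}[The constant $\frac13$ is optimal]
Let $\Gamma$ be uncountable, $E=\ell_\infty(\Gamma)$ and $K=B_{E^*}$. Let $u_\gamma\in E$ equal $3$ at $\gamma$ and $-1$ elsewhere. Then $\|u_\beta+u_\gamma\|=2$ for $\beta\ne\gamma$, so the continuous functions $f_\gamma(x^*)=(x^*(u_\gamma)-1)^+$ are pairwise disjoint on $K$. If $e_\gamma^*$ is evaluation at $\gamma$ and $\frac13<r\le1$, then $f_\gamma(re_\gamma^*)=3r-1>0$. Thus, if $\frac13K$ is replaced by $rK$ in Theorem~\ref{count}, the set $X$ contains an uncountable disjoint family.
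\end{remark}

\end{document}
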